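# A short proof of the twisted localization theorem for bounded modules over affine Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yousofzadeh proved that a simple bounded module over an affine Lie superalgebra with a pair of opposite full-injective roots is an iterated twisted localization of a parabolically induced module. We prove this from four elementary lemmas, without using any earlier result on modules over affine Lie (super)algebras. The proof also covers the types excluded before, and shows that only one of the two kinds of parabolic subalgebra in the original statement is needed.

## 1. Setting and results

### The algebras

We work over $\mathbb C$ and use van de Leur's realization ([vdL]; see also [Y2, §2]). Let $\mathfrak g$ be a basic classical simple Lie superalgebra with invariant form $(\cdot,\cdot)$; in type $A(n,n)$ this means $\mathfrak{psl}(n+1|n+1)$. Let $\sigma$ be the twisting automorphism, of order $r\in\{1,2,4\}$, and let $\mathfrak g^{(k)}$ be its $e^{2\pi ik/r}$-eigenspace. Then
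$$\mathfrak L=\bigoplus_{k\in\mathbb Z}\mathfrak g^{(k)}\otimes t^k\oplus\mathbb Cc\oplus\mathbb Cd,\qquad [x\otimes t^k,x'\otimes t^l]=[x,x']\otimes t^{k+l}+k\delta_{k,-l}(x,x')c,$$
where $c$ is central and $d=t\,\frac{d}{dt}$. Put $U=U(\mathfrak L)$.

The Cartan subalgebra is $\mathfrak h=\dot{\mathfrak h}\oplus\mathbb Cc\oplus\mathbb Cd$. Here $\dot{\mathfrak h}\ne0$ is a Cartan subalgebra of $\mathfrak g_{\bar0}^\sigma$, and the form is nondegenerate on it. The root system $R$ includes $0$. We write $\dot\lambda$ for the restriction of $\lambda\in\mathfrak h^*$ to $\dot{\mathfrak h}$. Every root has the form $\alpha=\dot\alpha+k\delta$, the set $\dot R$ of restrictions is finite, and $R+r\mathbb Z\delta=R$.

A root $\alpha$ is *real* if $(\alpha,\alpha)\neq0$. An even root $\alpha$ is real exactly when $\dot\alpha\ne0$. In that case $\mathfrak L^{\alpha}=\mathbb Ce$ and $\mathfrak L^{-\alpha}=\mathbb Cf$ for an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $h\in\dot{\mathfrak h}\oplus\mathbb Cc$.

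### The modules

A *finite weight module* is a module $V=\bigoplus_{\lambda\in\mathfrak h^*}V^\lambda$ with all $V^\lambda$ finite-dimensional. It is *bounded* ("admissible" in [Y]) if $\dim V^\lambda\le b$ for some $b$ and all $\lambda$, and $\operatorname{supp}V$ lies in one coset of $\mathbb ZR$. The coset condition is automatic for simple modules. It implies that $c$ acts by a scalar, the *level*.

A real root is *injective* or *locally nilpotent* on $V$ if its root vector is. For an even real root vector $e$, the operator $\operatorname{ad}e$ is locally nilpotent on $U$. So the vectors killed by a power of $e$ form a submodule, and on a simple module $e$ is either injective or locally nilpotent. We write $R_{\rm f\text{-}in}(V)$ for the set of real roots $\beta$ such that all roots in $\beta+\mathbb Z\delta$ are injective.

**Twisted localization** [M, §4]. For $\alpha$ and $f$ as above, let $U_f$ be the Ore localization of $U$ at the powers of $f$. For $y\in\mathbb C$ put
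$$\Theta^y(u)=\sum_{i\ge0}\binom yi(\operatorname{ad}f)^i(u)f^{-i}\qquad(u\in U_f).$$
This is polynomial in $y$ and equals $f^yuf^{-y}$ for $y\in\mathbb Z$. Hence the $\Theta^y$ are automorphisms and $\Theta^y\Theta^{y'}=\Theta^{y+y'}$. Directly from the definition,
$$\Theta^y(a)=a+y\,\alpha(a)\quad(a\in\mathfrak h),\qquad \Theta^y(ef)=ef-y(h+y-1).\tag{1}$$
The twisted localization $D^y_{-\alpha}V$ is $U_f\otimes_UV$ with the action twisted by $\Theta^y$.

**Parabolic induction.** A subset $P\subsetneq R$ is *parabolic* if $R=P\cup-P$ and $(P+P)\cap R\subseteq P$. Put $\mathfrak L^\circ=\bigoplus_{\alpha\in P\cap-P}\mathfrak L^\alpha$ and $\mathfrak n^\pm=\bigoplus_{\alpha\in P\setminus-P}\mathfrak L^{\pm\alpha}$. Let $\Omega$ be a simple weight $\mathfrak L^\circ$-module, with $\mathfrak n^+$ acting by zero. If $U\otimes_{U(\mathfrak L^\circ\oplus\mathfrak n^+)}\Omega$ has a unique maximal submodule, the quotient is denoted $\operatorname{Ind}_P\Omega$.

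### The known result

**Theorem A** (Yousofzadeh [Y, Theorem 4.3]). *Suppose $\mathfrak L$ is neither $A(1,2\ell-1)^{(2)}$ nor $X^{(1)}$ with $X$ of type I. Let $M$ be a simple bounded module with $R_{\rm f\text{-}in}(M)\cap-R_{\rm f\text{-}in}(M)\ne\emptyset$. Then $M$ has level zero and is an iterated twisted localization of a simple bounded module $N$ of level zero with $R_{\rm f\text{-}in}(N)\cap-R_{\rm f\text{-}in}(N)=\emptyset$. Moreover,*
$$M\simeq D^{y_s}_{\beta_s}\cdots D^{y_1}_{\beta_1}\operatorname{Ind}_P\Omega$$
*for even real roots $\beta_i$, complex numbers $y_i$, a parabolic set $P$ and a finite weight $\mathfrak L^\circ$-module $\Omega$, where one of the following holds.*

* *(a) $\Omega$ is cuspidal, and $\mathfrak L^\circ$ is a finite direct sum of reductive Lie algebras and basic classical simple Lie superalgebras.*
* *(b) $\mathfrak L^\circ=\bigoplus_k\mathfrak L^{k\delta}$. Modulo $c$ this is $H\rtimes\mathfrak h$, where $H$ is a $\mathbb Z$-graded abelian Lie algebra, except in type $A(2k,2l)^{(4)}$. There $H=A\oplus\mathcal Q$, with $A$ graded abelian and $\mathcal Q$ the quadratic Lie superalgebra.*

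The words "modulo $c$" are implicit in [Y] and explicit in [KRY]. We recall $\mathcal Q$ at the end of §3.

Theorem A follows the pattern of results of Fernando [F] and Mathieu [M] for reductive Lie algebras, and of Dimitrov and Grantcharov [DG] for affine Lie algebras. For the untwisted algebras of type I, Calixto, Futorny and Rocha [CFR] reduce the classification of simple bounded modules to the even part.

The proof in [Y] is the only proof of Theorem A that I know. It has two long ingredients.

1. Every bounded module of level zero has a simple submodule [Y, Theorem 3.11]. This is proved by a case-by-case count of subquotients in infinite chains of submodules, based on [Y1, Theorem 4.8].
2. The module $N$ is parabolically induced. This is assembled from the separate theories of hybrid, quasi-integrable, integrable and tight modules in [DKYY], [DKY], [KRY] and [Y2].

### What is new

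We use neither ingredient. The first is replaced by Lemma 2: all nonzero submodules of the relevant twisted module contain one common weight space. The second is replaced by the ordinary highest weight argument. Lemma 4, on Vandermonde determinants, makes that argument work in the presence of isotropic odd roots. We obtain a stronger theorem.

**Theorem B.** *Let $\mathfrak L$ be of any type, and let $M$ be a simple bounded module with $R_{\rm f\text{-}in}(M)\neq\emptyset$.*

1. *There are simple bounded modules $N=M_0,M_1,\dots,M_s=M$ of level zero, with $s\geq 0$ and $M_i\simeq D^{y_i}_{\beta_i}M_{i-1}$ for even real roots $\beta_i$ and $y_i\in\mathbb C$, such that no two opposite real roots are both injective on $N$.*
2. *$N\simeq\operatorname{Ind}_P\Omega$, where $\mathfrak L^\circ$ is as in (b) and $\Omega$ is a simple finite weight $\mathfrak L^\circ$-module.*

Theorem B contains Theorem A, and its whole proof is in §§2–3. Section 4 is not needed for either theorem. It removes the hypothesis $R_{\rm f\text{-}in}(M)\neq\emptyset$ and gives a short proof of [Y, Theorem 3.11] itself.

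**Sources of ideas.** Lemma 1 is standard. Twisting until $e$ acquires a kernel comes from [M] and [DG]. Finding a simple submodule by means of a fixed weight space is as in [BLL, Lemma 3.3]. The device in Lemma 3 occurs in [DG, §2] and [Y2], and the cone of injective roots goes back to [F] and [DMP]. Representing products of currents by symmetric functions is familiar from [FS] and [CP]. For affine Lie algebras, the vanishing of the level is due to Britten and Lemire [BL].

## 2. Four lemmas

In Lemmas 1–3, $\alpha$ is an even real root with triple $(e,h,f)$.

**Lemma 1.** *If $\alpha$ is locally nilpotent on a finite weight module $V$, then for each $\lambda\in\mathfrak h^*$ we have $V^{\lambda+n\alpha}=0$ for all large $n$.*

*Proof.* Suppose not. Applying powers of $e$, we find for infinitely many $n>|\lambda(h)|$ a vector $0\ne v_n\in V^{\lambda+n\alpha}$ with $ev_n=0$. Then
$$ef^jv_n=j\,(\lambda(h)+2n-j+1)\,f^{j-1}v_n .$$
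The cases $j\le n$ show that $f^nv_n\ne0$. The case $j=n+1$ shows that $f^nv_n\in V^\lambda$ is an eigenvector of $ef$ with eigenvalue $(n+1)(\lambda(h)+n)$. So $ef$ has infinitely many eigenvalues on a finite-dimensional space, which is impossible. ∎

**Lemma 2.** *Let $M$ be a simple finite weight module on which $\alpha$ and $-\alpha$ are injective. Then $M$ is a $U_f$-module. For some $y\in\mathbb C$, its twist by $\Theta^y$ has a simple $\mathfrak L$-submodule $M'$ on which $\alpha$ is locally nilpotent, and $M\simeq D_{-\alpha}^{-y}M'$.*

*Proof.* The operator $fe$ is injective, hence bijective, on each weight space. So $f$ is bijective and $M$ is a simple $U_f$-module.

Fix $\lambda\in\operatorname{supp}M$, and choose $y$ such that $y(\lambda(h)+y-1)$ is an eigenvalue of $ef$ on $M^\lambda$. Let $V$ be the twist of $M$ by $\Theta^y$. It is a simple $U_f$-module. By (1), it is a finite weight module on which $ef$, and therefore $e$, has nonzero kernel.

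Fix $\mu\in\operatorname{supp}V$ and put $W_n=V^{\mu-n\alpha}=f^nV^\mu$. By (1), the action of $ef$ on $W_n$ is conjugate under $f^n$ to the action of
$$f^{-n}(ef)f^n=ef+n(h-n-1)$$
on $V^\mu$. This is invertible for all $n\ge n_0$, for some $n_0$. Hence
$$eW_{n+1}=efW_n=W_n\qquad(n\ge n_0).\tag{2}$$

Let $K$ be any nonzero $\mathfrak L$-submodule of $V$. The increasing union $\bigcup_nf^{-n}K=U_fK$ equals $V$. Since $V^\mu$ is finite-dimensional, $K$ contains $W_n$ for all large $n$. By (2), $K$ contains $W_{n_0}\ne0$, and $n_0$ does not depend on $K$.

So the intersection $M'$ of all nonzero $\mathfrak L$-submodules of $V$ is nonzero, and hence simple. It lies in the nonzero submodule of vectors killed by a power of $e$. Finally, $U_f\otimes_UM'\simeq\bigcup_nf^{-n}M'=V$, and twisting back gives $M\simeq D^{-y}_{-\alpha}M'$. ∎

We now forget the $d$-grading. For $\nu\in\dot{\mathfrak h}^*$, let $V_\nu$ be the $\dot{\mathfrak h}$-weight space of $V$, which may be infinite-dimensional. Put
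$$S(V)=\{\nu: V_\nu\ne0\},\qquad I(V)=\{\dot\beta:\beta\text{ is an even real root, injective on }V\}.$$
The set $I(V)$ is finite, and $S(V)+I(V)\subseteq S(V)$.

Call $V$ *good* if there is a real root $\beta$ such that all the roots $\beta+kr\delta$, $k\in\mathbb Z$, are injective on $V$. This holds whenever $R_{\rm f\text{-}in}(V)\ne\emptyset$.

**Lemma 3.** *Let $V$ be a good simple finite weight module. The following are equivalent:*

* *(i) $\alpha$ is injective on $V$;*
* *(ii) $\dot\alpha\in I(V)$;*
* *(iii) for some $\nu$, the set $S(V)$ contains $\nu+n\dot\alpha$ for infinitely many integers $n\ge0$.*

*Proof.* Clearly (i) ⇒ (ii) ⇒ (iii). Assume (iii). After shifting $\nu$ along $\dot\alpha$, we may assume $\nu=\dot\lambda$ with $\lambda\in\operatorname{supp}V$. For each $n$ as in (iii), $V$ has a weight $\lambda+n\alpha+(kr+j)\delta$ with $k\in\mathbb Z$ and $0\le j<r$. Adding the injective root $\beta-kr\delta$ gives the weight $(\lambda+\beta+j\delta)+n\alpha$. Some $j$ occurs for infinitely many $n$. By Lemma 1, $\alpha$ is not locally nilpotent, so it is injective. ∎

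For a subspace $X\subseteq\mathfrak L$, let $X^n\subseteq U$ be the span of all products of $n$ elements of $X$.

**Lemma 4.** *Let $x\in\mathfrak g^{(j)}$ be an odd vector of $\dot{\mathfrak h}$-weight $\gamma\ne0$ with $[x,x]=0$, and put $X=x\otimes t^j\mathbb C[t^{\pm r}]$. If $V$ is a weight module with all multiplicities at most $b$, then $X^{2b+2}V=0$.*

*Proof.* Put $n=2b+2$ and $x_k=x\otimes t^{j+kr}$. In $U$, the $x_k$ anticommute and square to zero.

First we show that $x_1x_2\cdots x_n$ kills every weight vector $v$. The $b+1$ vectors $x_ix_{n+1-i}v$, $1\le i\le b+1$, have the same weight. So there is a relation $\sum_i c_i\,x_ix_{n+1-i}v=0$ with some $c_m\ne0$. Multiply it by the product of all $x_k$ with $1\le k\le n$ and $k\ne m,\,n+1-m$. Only the $m$-th term survives, and we get $x_1\cdots x_nv=0$.

Next, by the PBW theorem, the map
$$x_{k_1}\cdots x_{k_n}\longmapsto\det\big(z_i^{k_m}\big)_{1\le i,m\le n}$$
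identifies $X^n$ with the alternating Laurent polynomials in $z_1,\dots,z_n$. Choose $a\in\dot{\mathfrak h}$ with $\gamma(a)=1$. Then $[a\otimes t^{lr},x_k]=x_{k+l}$, so $\operatorname{ad}(a\otimes t^{lr})$ acts on $X^n$ as multiplication by $z_1^l+\dots+z_n^l$. These power sums, for $l\in\mathbb Z$, generate the algebra of symmetric Laurent polynomials.

The annihilator of $V$ in $X^n$ is stable under each $\operatorname{ad}(a\otimes t^{lr})$, so it is a module over that algebra. It contains $x_1\cdots x_n$, which is the Vandermonde determinant times the unit $z_1\cdots z_n$. Every alternating Laurent polynomial is a symmetric multiple of this one. So the annihilator is all of $X^n$. ∎

## 3. Proof of Theorem B

### Step 1. Every nonzero bounded module has level zero

Suppose the level is nonzero, and choose $a\in\dot{\mathfrak h}$ with $(a,a)\ne0$. For $i=1,2$, suitable multiples $p_i$ of $a\otimes t^{ir}$ and $q_i$ of $a\otimes t^{-ir}$ act with $[p_i,q_i]=1$, and the two pairs commute with each other.

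Some weight space contains a common eigenvector $v$ of $q_1p_1$ and $q_2p_2$, say with eigenvalues $\kappa_1,\kappa_2$. Put $u_i=p_i$ if $\kappa_i$ is a negative integer, and $u_i=q_i$ otherwise. The relation $[p,q]=1$ implies
$$p^mq^m=(qp+1)\cdots(qp+m),\qquad q^mp^m=qp\,(qp-1)\cdots(qp-m+1).$$
So the vectors $u_1^ku_2^lv$, $0\le k,l\le n$, are nonzero. They have distinct pairs of eigenvalues, and they lie in at most $3n+1$ weight spaces. Thus $(n+1)^2\le b(3n+1)$ for all $n$, which is false.

### Step 2. Removing opposite pairs of injective roots

We show, by induction on $|I(M)|$, that part 1 holds for every good simple bounded module $M$, with $N$ good and
$$I(N)\cap-I(N)=\emptyset.\tag{3}$$
Condition (3) rules out opposite injective even roots. It also rules out odd ones: if an odd root vector $x$ is injective, so is the even root vector $[x,x]=2x^2$.

If $M$ satisfies (3), take $N=M$. Otherwise, by Lemma 3, there is an even real root $\alpha$ with $\pm\alpha$ injective on $M$. Lemma 2 gives $M\simeq D^{-y}_{-\alpha}M'$, where $M'$ is a simple submodule of a twist of $M$. By (1), $M'$ is bounded and $S(M')\subseteq S(M)+y\dot\alpha$. Three further properties hold.

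* *$M'$ is good.* By Lemma 3, the root vectors of all $-\alpha+kr\delta$ are injective on $M$. They commute with $f$, so $\Theta^y$ fixes them, and they are injective on $M'$.
* *$I(M')\subseteq I(M)$.* If $\gamma\in I(M')$, then $S(M')$ contains a ray $\nu+\mathbb Z_{\ge0}\gamma$. So $S(M)$ contains a translate of this ray, and Lemma 3 applies.
* *$\dot\alpha\notin I(M')$.* This is Lemma 3 for $M'$, on which $\alpha$ is locally nilpotent.

Thus $|I(M')|<|I(M)|$, and the induction hypothesis applies to $M'$. All the modules involved have level zero by Step 1.

### Step 3. The module $N$ is induced

Put $I=I(N)$. No nonempty sum of elements of $I$, with repetitions allowed, is zero. Indeed, otherwise $-\gamma$ is a sum of elements of $I$ for some $\gamma\in I$. Then $S(N)-\gamma\subseteq S(N)$, so $-\gamma\in I$ by Lemma 3, contradicting (3).

Hence the finite set $I$ lies in an open half-space: some linear form $\phi:\mathbb Q\dot R\to\mathbb Q$ is negative on $I$. Perturb $\phi$ so that it also vanishes nowhere on $\dot R\setminus\{0\}$. Then
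$$P=\{\alpha\in R:\phi(\dot\alpha)\ge0\}$$
is parabolic, and $\mathfrak L^\circ=\bigoplus_k\mathfrak L^{k\delta}$.

Choose a basis of $\mathfrak g$ consisting of homogeneous common eigenvectors of $\sigma$ and $\dot{\mathfrak h}$. It gives a finite decomposition
$$\mathfrak n^+=X_1\oplus\dots\oplus X_m,\qquad X_i=x_i\otimes t^{j_i}\mathbb C[t^{\pm r}],$$
where $x_i$ has $\dot{\mathfrak h}$-weight $\gamma_i$ and $\phi(\gamma_i)>0$. We claim that
$$\text{for every } i \text{ and } \nu,\qquad X_i^nN_\nu=0\quad\text{for all large }n.\tag{4}$$
Note that $X_i^nN_\nu\subseteq N_{\nu+n\gamma_i}$. There are three cases.

* If $x_i$ is even, then $\gamma_i$ is the restriction of an even real root and $\gamma_i\notin I$. Apply Lemma 3.
* If $x_i$ is odd and $[x_i,x_i]\ne0$, the same is true of $2\gamma_i$. Apply Lemma 3 to $\nu$ and to $\nu+\gamma_i$.
* If $x_i$ is odd and $[x_i,x_i]=0$, apply Lemma 4.

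By the PBW theorem, $U(\mathfrak n^+)=\sum X_1^{n_1}\cdots X_m^{n_m}$. Fix $\nu\in S(N)$. Applying (4) to $X_m,\dots,X_1$ in turn shows that $U(\mathfrak n^+)N_\nu$ has only finitely many $\dot{\mathfrak h}$-weights. Choose one, $\mu$, with $\phi(\mu-\nu)$ maximal. This gives a nonzero homogeneous vector $v\in N_\mu$ with $\mathfrak n^+v=0$.

Put $\Omega=N_\mu$, a finite weight $\mathfrak L^\circ$-module. Since $N=U(\mathfrak n^-)U(\mathfrak L^\circ)v$, we have $\mathfrak n^+\Omega=0$. If $\Omega'\subseteq\Omega$ is a nonzero $\mathfrak L^\circ$-submodule, then $N=U(\mathfrak n^-)\Omega'$, and comparing $\mu$-weight spaces gives $\Omega'=\Omega$. So $\Omega$ is simple.

The $\mu$-weight space of $U\otimes_{U(\mathfrak L^\circ\oplus\mathfrak n^+)}\Omega$ is $\Omega$, so every proper submodule has zero $\mu$-weight space. This module therefore has a unique maximal submodule. As $N$ is a simple quotient of it, $N\simeq\operatorname{Ind}_P\Omega$.

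### Step 4. The shape of $\mathfrak L^\circ$

The description in (b) concerns only the algebra and is known [KRY]. We include the verification.

Let $\mathfrak z$ be the centralizer of $\dot{\mathfrak h}$ in $\mathfrak g$, and put $H=\bigoplus_{k\ne0}(\mathfrak z\cap\mathfrak g^{(k)})\otimes t^k$. Then $\mathfrak L^\circ=H\oplus\mathfrak h$. In van de Leur's realization, $\mathfrak z_{\bar0}$ is a Cartan subalgebra of $\mathfrak g$. Outside type $A(2k,2l)^{(4)}$ we have $\mathfrak z_{\bar1}=0$, so $H$ is abelian modulo $c$.

In type $A(2k,2l)^{(4)}$, the space $\mathfrak z_{\bar1}$ is spanned by root vectors $E,F$ for two opposite isotropic roots $\pm\eta$ of $\mathfrak g$. Here $\sigma E=F$, $\sigma F=-E$, and $\sigma^2=1$ on $\mathfrak z_{\bar0}$. Put $u_\pm=E\mp iF$ and $w=-2i[E,F]$. Choose $\tau\in\mathfrak z_{\bar0}$ with $\sigma\tau=-\tau$ and $\eta(\tau)=1$. Then $\sigma u_\pm=\pm iu_\pm$, the element $w\neq 0$ is central in $\mathfrak z$, and
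$$[u_\pm,u_\pm]=\pm w,\qquad[u_+,u_-]=0,\qquad[\tau,u_\pm]=u_\mp .$$
Modulo $c$, the elements $u_\pm\otimes t^{4n\pm1}$, $w\otimes t^{4n+2}$, $\tau\otimes t^{4n+2}$ therefore have exactly the brackets that define $\mathcal Q$. (In [Y] they are written $t^{4n\pm1}$, $t^{4n+2}$, $s^{4n+2}$.) A $\sigma$-stable complement of $\mathbb Cw$ in $\ker\eta$ is central in $\mathfrak z$ and contributes the abelian summand $A$.

This proves Theorem B, and hence Theorem A. ∎

## 4. Two complements

**Theorem C.**

1. *Theorem B holds for every simple bounded module $M$.*
2. *If $\mathfrak k=\mathfrak g_{\bar0}^\sigma$ is semisimple, every nonzero bounded module has a simple submodule.*

The algebra $\mathfrak k$ is semisimple for all the types allowed in Theorem A, so part 2 contains [Y, Theorem 3.11].

*Proof of 1.* Goodness was used only to apply Lemma 3. So it suffices to prove that lemma for an arbitrary simple bounded module $V$.

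We first show that *the roots in $\alpha+r\mathbb Z\delta$ are all injective or all locally nilpotent*. If not, label them consecutively, in one direction or the other, as $\alpha_k$ $(k\in\mathbb Z)$ with $\alpha_0$ injective and $\alpha_1$ locally nilpotent. Since $k\alpha_1=\alpha_k+(k-1)\alpha_0$, Lemma 1 shows that $\alpha_k$ is locally nilpotent for every $k\ge1$.

As in Lemma 4, choose root vectors $e_k\in\mathfrak L^{\alpha_k}$ and elements $a_l=a\otimes t^{\pm lr}$ with $[a_l,e_k]=e_{k+l}$. Put $n=2b+3$. The $e_k$ commute, so some weight vector $v\ne0$ is killed by $e_1,\dots,e_n$. Let $1\le i,j\le b+1$ and $u=e_je_{n-j}$. Both $u$ and every $[u,a_l]$ kill $v$, so
$$u\,a_{-i}a_{i-n}v=[[u,a_{-i}],a_{i-n}]\,v=(e_{j-i}e_{i-j}+e_{i+j-n}e_{n-i-j})\,v=\delta_{ij}\,e_0^2v .$$
As $e_0^2v\ne0$, the $b+1$ vectors $a_{-i}a_{i-n}v$ are linearly independent. They all have the same weight, a contradiction.

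Now let $\alpha$ be locally nilpotent. The level is zero, so the coroots of all $\alpha+kr\delta$ act as $h$ does. A lowest weight vector for one of the corresponding copies of $\mathfrak{sl}_2$ generates a finite-dimensional module over it, so its $h$-eigenvalue lies in $\mathbb Z_{\le0}$. Hence
$$\mu\in\operatorname{supp}V,\quad\mu(h)\notin\mathbb Z_{\le0}\quad\Longrightarrow\quad\mu-\alpha+r\mathbb Z\delta\subseteq\operatorname{supp}V.\tag{5}$$
Suppose (iii) of Lemma 3 holds. For large $n$, apply (5) to the weight $\lambda+n\alpha+(kr+j)\delta$ from the proof of that lemma. This gives the weight $\lambda+j\delta+(n-1)\alpha$, and again we contradict Lemma 1.

*Proof of 2.* We use two classical facts about a finite-dimensional semisimple Lie algebra.

* The elements acting locally finitely on a finitely generated module form a subalgebra [F, §2].
* A nonzero finite-dimensional module with weights in one coset of the root lattice has the zero or minuscule weight of that coset as a weight.

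Let $V\ne0$ be bounded. The eigenvalues of $d$ lie in a coset $d_0+\mathbb Z$. Let $W$ be the sum of the eigenspaces for $d_0,\dots,d_0+r-1$. It is a weight $\mathfrak k$-module with multiplicities at most $rb$. Its weights lie in finitely many cosets of the root lattice $Q$ of $\mathfrak k$, because $\dot R$ lies in the weight lattice.

*The $\mathfrak k$-module $W$ has finite length* (compare [M, Lemma 3.3]). Sort its simple subquotients into finitely many classes, according to their $Q$-coset and their set $J$ of injective roots. We show that any $L_1,\dots,L_m$ in one class have a common weight. Then each class occurs at most $rb$ times in any filtration, which bounds the length.

Let $\mathfrak k'$ be the semisimple subalgebra generated by the root spaces $\mathfrak k^\gamma$ with $\gamma\neq 0$ and $\pm\gamma\notin J$. Let $Q'$ be its root lattice, so that $Q=\mathbb ZJ+Q'$. By adding elements of $J$, we can find weights of $L_1,\dots,L_m$ that are congruent modulo $Q'$. By the first fact, vectors of these weights generate finite-dimensional $\mathfrak k'$-modules. By the second, these modules have a common weight.

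Now choose a nonzero submodule $K\subseteq V$ with $K\cap W$ of minimal length. If $K\cap W\ne0$, every nonzero submodule of $K$ contains it, so it generates a simple submodule.

Suppose $K\cap W=0$. If $\dot{\mathfrak h}K\ne0$, then some simple subquotient $L$ of $K$ has a weight $\mu$ with $\mu(h)\notin\mathbb Z_{\le0}$, where $h$ is the coroot of some root $\alpha$ of $\mathfrak k$. By the proof of part 1, $\operatorname{supp}L$ contains $\mu+\alpha+r\mathbb Z\delta$ if $\alpha$ is injective, and $\mu-\alpha+r\mathbb Z\delta$ otherwise. Both contradict $K\cap W=0$.

So $\dot{\mathfrak h}$ kills $K$, and therefore so does every $\mathfrak L^\beta$ with $\dot\beta\neq0$. Since $\mathfrak g$ is simple, these spaces generate the loop algebra modulo $c$. Also $cK=0$ by Step 1. Hence any nonzero homogeneous weight vector of $K$ spans a one-dimensional submodule. ∎

## References

[BL] D. Britten, F. Lemire, *On level 0 affine Lie modules*, Canad. Math. Bull. 37 (1994).

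[BLL] D. Britten, M. Lau, F. Lemire, *Weight modules for current algebras*, arXiv:1411.3788.

[CFR] L. Calixto, V. Futorny, H. Rocha, *Harish-Chandra modules for map and affine Lie superalgebras*, arXiv:2104.07517.

[CP] V. Chari, A. Pressley, *Weyl modules for classical and quantum affine algebras*, Represent. Theory 5 (2001).

[DG] I. Dimitrov, D. Grantcharov, *Classification of simple weight modules over affine Lie algebras*, arXiv:0910.0688.

[DKY] A. Daneshvar, H. Kiamehr, M. Yousofzadeh, *Quasi-integrable modules over affine Lie superalgebras (Critical level)*, arXiv:2402.16340.

[DKYY] A. Daneshvar, H. Kiamehr, M. Yazdanifar, M. Yousofzadeh, *On results of certain modules over untwisted affine Lie superalgebras*, arXiv:2411.17412.

[DMP] I. Dimitrov, O. Mathieu, I. Penkov, *On the structure of weight modules*, Trans. Amer. Math. Soc. 352 (2000).

[F] S. Fernando, *Lie algebra modules with finite dimensional weight spaces, I*, Trans. Amer. Math. Soc. 322 (1990).

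[FS] B. Feigin, A. Stoyanovsky, *Quasi-particles models for the representations of Lie algebras and geometry of flag manifold*, arXiv:hep-th/9308079.

[KRY] H. Kiamehr, S. Eswara Rao, M. Yousofzadeh, *Zero-level integrable modules over twisted affine Lie superalgebras*, arXiv:2601.22210.

[M] O. Mathieu, *Classification of irreducible weight modules*, Ann. Inst. Fourier 50 (2000).

[vdL] J. van de Leur, *Contragredient Lie superalgebras of finite growth*, thesis, Utrecht, 1986.

[Y] M. Yousofzadeh, *Admissible modules over affine Lie superalgebras: The final step in the characterization*, arXiv:2601.21614.

[Y1] M. Yousofzadeh, *Finite weight modules over twisted affine Lie superalgebras*, arXiv:1903.04861.

[Y2] M. Yousofzadeh, *Tight irreducible finite weight modules over twisted affine Lie superalgebras*, arXiv:2101.08330.
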